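\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ggo}{\mathfrak{g}}
\newcommand{\cg}{\mathfrak{c}}
\newcommand{\ag}{\mathfrak{a}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\db}{\bar\partial}
\newcommand{\bW}{\overline{W}}
\newcommand{\vp}{\varphi}
\newcommand{\av}{\operatorname{av}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Gt}{({\rm G}_2)}

\begin{document}

\title[The second Gray identity for non-invariant metrics]{The second Gray identity for non-invariant metrics on complex parallelisable manifolds}
\author{Claude}
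\date{Autonomous unpublished manuscript}


\begin{abstract}
Di Scala, Lauret and Vezzoni proved that a left-invariant Hermitian metric on a compact quotient of a complex Lie group satisfies the second Gray identity exactly when the group is $2$-step nilpotent. We study the same question for arbitrary Hermitian metrics. If the quotient has only constant meromorphic functions, or has dimension at most three, we show that such a metric exists only for $2$-step nilpotent groups. The same holds on every quotient for metrics with nilpotent Chern torsion. On the other hand, the Iwasawa manifold carries families of solutions with arbitrarily many parameters which are not Chern-flat, and for which the associated almost complex structure is not quasi-K\"ahler.
\end{abstract}

\maketitle

\section{Introduction}

A compact complex manifold is \emph{complex parallelisable} if its holomorphic tangent bundle is trivial. By Wang's theorem \cite{Wa}, it is a quotient $M=\Gamma\backslash G$ of a simply connected complex Lie group by a lattice. The Chern-flat metrics on $M$ are the left-invariant ones (see \cite{Bo,DLV}).

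The Riemannian curvature $R$ of a Hermitian metric satisfies the \emph{second Gray identity} $\Gt$ if
$$
R(Z_1,Z_2,Z_3,Z_4)=R(\overline Z_1,Z_2,Z_3,Z_4)=0
$$
for all vectors $Z_i$ of type $(1,0)$, see \cite{Gr}. Di Scala, Lauret and Vezzoni \cite[Theorem 1.1]{DLV} proved that, for a \emph{left-invariant} Hermitian metric $g$ on $M$, the following are equivalent: $g$ satisfies $\Gt$; $G$ is $2$-step nilpotent; $g$ is quasi-K\"ahler for the almost complex structure $J^-$ which equals $J$ on the centre of the Lie algebra $\ggo$ and $-J$ on its orthogonal complement. This links $\Gt$ to the quasi-K\"ahler Chern-flat manifolds of \cite{DV}. Here and below, abelian groups count as $2$-step nilpotent.

The aim of this paper is to find out what remains true when $g$ is not invariant. Then $\Gt$ is a nonlinear system of differential equations, and it cannot be reduced to the invariant case by averaging the metric. We denote by $\nabla$ the Chern connection and by $T$ its torsion.

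\begin{theorem}\label{th1}
Let $M=\Gamma\backslash G$ be a compact complex parallelisable manifold. Assume that every meromorphic function on $M$ is constant, or that $\dim_\CC M\le 3$. The following facts are equivalent:
\begin{enumerate}
\item[1.] some Hermitian metric on $M$, invariant or not, satisfies $\Gt$;
\item[2.] every left-invariant Hermitian metric on $M$ satisfies $\Gt$;
\item[3.] $G$ is $2$-step nilpotent.
\end{enumerate}
Moreover, a Hermitian metric on $M$ satisfies $\Gt$ if and only if
\begin{equation}\label{two}
\nabla^{1,0}T=0,\qquad T(T(\cdot,\cdot),\cdot)=0\qquad\text{on }T^{1,0}M .
\end{equation}
\end{theorem}

The meromorphic functions on $M$ come from its Albanese torus, which is a quotient of $G/[G,G]$ (see \cite{Wi}). So the theorem applies whenever $G=[G,G]$. In particular, no Hermitian metric on a compact quotient of a nontrivial complex semisimple group satisfies $\Gt$. Neither does any metric on the non-nilpotent solvable threefolds of Nakamura \cite{Na}.

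The next result makes no assumption on $M$. We say that a metric has \emph{nilpotent torsion} if, for some $N$, all iterated products of $N$ vectors of type $(1,0)$ under $T$ vanish.

\begin{theorem}\label{th2}
Let $M=\Gamma\backslash G$ be any compact complex parallelisable manifold, and let $g$ be a Hermitian metric with nilpotent torsion satisfying $\Gt$. Then \eqref{two} holds, $G$ is $2$-step nilpotent, and at each point the values of $T$ on $T^{1,0}M$ span a space of dimension $\dim[\ggo,\ggo]$.
\end{theorem}

For instance, on a complex torus covered by Theorem \ref{th1}, the metrics satisfying $\Gt$ are exactly the K\"ahler ones.

One could now expect the rest of \cite[Theorem 1.1]{DLV} to extend, so that $\Gt$ would force $(g,J^-)$ to be quasi-K\"ahler, with $J^-$ defined by the $g$-orthogonal complement of the central distribution. This fails on the basic example.

\begin{theorem}\label{th3}
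Let $M$ be a compact quotient of the $3$-dimensional complex Heisenberg group by a lattice. For every $N$ there is a family $\{g_u\}$ of pairwise distinct smooth Hermitian metrics on $M$, depending continuously (in the $C^2$ topology) on a point $u$ of a ball in $\RR^N$ centred at $0$, such that:
\begin{enumerate}
\item[1.] every $g_u$ satisfies $\Gt$, and $g_0$ is left-invariant;
\item[2.] for $u\neq0$, the Chern curvature of $g_u$ is not zero and $(g_u,J^-)$ is not quasi-K\"ahler.
\end{enumerate}
\end{theorem}

We have not been able to remove the hypothesis on $M$ from Theorem \ref{th1}. The case left open is that of metrics with non-nilpotent torsion on manifolds of dimension at least four with nonconstant meromorphic functions.

Earlier work on Hermitian metrics with $\Gt$ includes the study of complex surfaces with $J$-invariant Ricci tensor \cite{AG} and of twistor spaces \cite{DMG}. Yang and Zheng \cite{YZ} expressed the relevant curvature components through the Chern torsion, and studied the stronger first Gray identity.

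The paper is organized as follows. In Section \ref{pre} we attach to a metric with $\Gt$ a holomorphic bundle of rank $n+1$, carrying a skew form for each element of $\ggo$. In Section \ref{proofs} we prove that this bundle has only one holomorphic section up to scale, and deduce Theorem \ref{th1} from this fact and Theorem \ref{th2}. Theorem \ref{th3} is proved in Section \ref{iwa}.

\section{Preliminaries}\label{pre}

Let $M=\Gamma\backslash G$ have complex dimension $n$. We identify $\ggo$ with the space of left-invariant $(1,0)$-vector fields. We fix a basis $W_1,\dots,W_n$, with dual coframe $\vp^1,\dots,\vp^n$, and put $\Omega=\vp^1\wedge\dots\wedge\vp^n$. The $W_a$ are holomorphic and commute with the $\bW_b$. Since $G$ is unimodular, the invariant probability measure $\mu$ satisfies
$$
\int_M W_aF\,d\mu=\int_M\bW_aF\,d\mu=0
$$
for every smooth function $F$.

Unimodularity also gives $d\omega_0^{n-1}=0$ for any left-invariant Hermitian form $\omega_0$. A nonzero effective divisor has positive volume, so it is not homologous to zero. Therefore:
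\begin{itemize}
\item[(L)] a holomorphic section of a smoothly trivial holomorphic line bundle on $M$ vanishes either everywhere or nowhere.
\end{itemize}

\subsection{The second Gray identity}
Let $g$ be any Hermitian metric on $M$, extended complex bilinearly, and let $D$ be its Levi-Civita connection. In this section $X,Y,Z$ are vector fields of type $(0,1)$. Since $J$ is integrable, $D_XY$ has type $(0,1)$. Hence $\Gt$ is equivalent to $R(X,Y)Z=0$ for all such $X,Y,Z$. Unless otherwise stated, we differentiate with $D$ only in $(0,1)$-directions.

For $W\in\ggo$ put
$$
\alpha_W(Y)=g(W,Y),\qquad s_W(X,Y)=(D_X\alpha_W)(Y)=g(D_XW,Y).
$$
As $W$ is holomorphic, $(\mathcal L_Wg)(X,Y)=0$. Thus $s_W$ is skew, and $\db\alpha_W=2s_W$. The forms $\alpha^a=\alpha_{W_a}$ are a $(0,1)$-coframe; let $Y_1,\dots,Y_n$ be the dual frame. Define a skew product on $T^{0,1}M$ by
$$
\alpha_W(X*Y)=s_W(X,Y)\qquad\text{for all }W\in\ggo,
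$$
and write $Y_b*Y_c=\sum_a t^a_{bc}Y_a$. Then
\begin{equation}\label{str}
\db\alpha^a=\sum_{b,c}t^a_{bc}\,\alpha^b\wedge\alpha^c,\qquad D_{Y_b}Y_c=-Y_b*Y_c .
\end{equation}
The $\alpha^a$ are $\nabla$-parallel in $(0,1)$-directions, so $X*Y=\frac12T(X,Y)$. Consequently \eqref{two} says that the $t^a_{bc}$ are holomorphic, hence constant, and that triple products vanish.

The last condition below is a form of the curvature formula in \cite[Lemma 7]{YZ}.

\begin{proposition}\label{gray}
The metric $g$ satisfies $\Gt$ if and only if $Ds_W=0$ for all $W\in\ggo$, that is, if and only if
\begin{equation}\label{ode}
Y_d(t^a_{bc})=-\alpha^a\big((Y_d*Y_b)*Y_c+Y_b*(Y_d*Y_c)\big)\qquad\text{for all }a,b,c,d.
\end{equation}
In particular, \eqref{two} implies $\Gt$.
\end{proposition}

\begin{proof}
The tensor $\Phi(X,Y,Z)=(D_Xs_W)(Y,Z)$ is skew in $Y,Z$, and
$$
\Phi(X,Y,Z)-\Phi(Y,X,Z)=-\alpha_W(R(X,Y)Z).
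$$
A tensor symmetric in its first two arguments and skew in its last two is zero. This proves the first claim. Equation \eqref{ode} is $Ds_W=0$ written out with \eqref{str}.
\end{proof}

\subsection{Affine functions}
Assume that $g$ satisfies $\Gt$. We use the standard construction which turns a flat torsion-free connection into a flat connection on the bundle of affine functions. Put
$$
\A=\CC\oplus\Lambda^{0,1}M,\qquad \A^*=\CC\oplus T^{0,1}M,
$$
with the mutually dual operators
$$
\db_X(u,\alpha)=(Xu-\alpha(X),\,D_X\alpha),\qquad \db_X(c,Z)=(Xc,\,D_XZ+cX).
$$
The curvature of the second operator is $(c,Z)\mapsto(0,R(X,Y)Z)=0$. By the Koszul--Malgrange theorem, $\A$ is a holomorphic vector bundle. It is smoothly trivial, and its holomorphic sections are the pairs $(u,\db u)$ with $D\db u=0$.

Let $e=(1,0)\in H^0(M,\A)$, and let $\xi=(1,0)$ be the corresponding smooth section of $\A^*$. Thus $e(\xi)=1$ and $\ker e=T^{0,1}M$. For $W\in\ggo$ define a skew form on $\A^*$ by
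$$
\beta_W\big((c,Z),(c',Z')\big)=c\,\alpha_W(Z')-c'\alpha_W(Z)+s_W(Z,Z').
$$
The equations $D\alpha_W=s_W$ and $Ds_W=0$ say precisely that $\beta_W$ is a holomorphic section of $\Lambda^2\A$. At every point of $M$:
\begin{itemize}
\item[(B1)] $W\mapsto\beta_W(\xi,\cdot)$ is an isomorphism of $\ggo$ onto the annihilator of $\xi$;
\item[(B2)] the forms $\beta_W$, $W\in\ggo$, have no nonzero common null vector.
\end{itemize}
The first property is clear. It shows that a common null vector is a multiple of $\xi$, and that $\xi$ is not one.

\section{Proofs of Theorem \ref{th1} and Theorem \ref{th2}}\label{proofs}

\subsection{Proof of Theorem \ref{th2}}
We need a holomorphic version of the known vanishing of reduced first cohomology for nilpotent groups (compare \cite{Gu}).

Let $C$ be a simply connected complex Lie group with a unitary representation on $\Hi$, and let $\Hi^\infty$ be the space of smooth vectors. For $X$ in the Lie algebra $\cg$, denote by $W_X$ the operator $\partial/\partial z$ at $z=0$ along $\exp(zX)$. It is normal, and its kernel is the space of vectors fixed by $\exp(\CC X)$.

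\begin{lemma}\label{coc}
Assume that $C$ is nilpotent and fixes no nonzero vector. Let $\zeta:\cg\to\Hi^\infty$ be linear, with $W_X\zeta(Y)-W_Y\zeta(X)=\zeta([X,Y])$. Then there are $F_\nu\in\Hi^\infty$ with $W_XF_\nu\to\zeta(X)$ for all $X\in\cg$.
\end{lemma}

\begin{proof}
We use induction on $\dim\cg$; if $\cg=0$ then $\Hi=0$. Take a central $Z\ne0$. Then $W_X\zeta(Z)=W_Z\zeta(X)$. The spaces $\Hi_0=\ker W_Z$ and $\Hi_0^\perp$ are invariant, so we may treat them separately.

On $\Hi_0^\perp$ take $F_\varepsilon=W_Z^*(W_Z^*W_Z+\varepsilon)^{-1}\zeta(Z)$. This is a smooth vector, and
$$
W_XF_\varepsilon=W_Z^*W_Z(W_Z^*W_Z+\varepsilon)^{-1}\zeta(X)\longrightarrow\zeta(X)\qquad(\varepsilon\to0).
$$
On $\Hi_0$ the vector $\zeta(Z)$ is killed by every $W_X$, so it is fixed by $C$ and vanishes. Thus $\zeta$ descends to $\cg/\CC Z$, and induction applies.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{th2}$]
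We first prove \eqref{two}. Each operator $Y_d*\cdot$ is nilpotent, hence traceless. By \eqref{str}, the contraction of $\alpha^1\wedge\dots\wedge\alpha^n$ with $Y_d$ is then $\db$-closed. Stokes' theorem gives
\begin{equation}\label{st}
\int_M Y_d(F)\,\alpha^1\wedge\dots\wedge\alpha^n\wedge\Omega=0
\end{equation}
for every smooth $F$. The form $\alpha^1\wedge\dots\wedge\alpha^n\wedge\Omega$ is a nonzero constant times $\det(g(W_a,\bW_b))\,d\mu$, so its integral is not zero.

By \eqref{ode} and induction, $Y_{d_1}\cdots Y_{d_j}t^a_{bc}$ is a linear combination of components of products of $j+2$ vectors. Hence it vanishes for large $j$. Let $j\geq0$ be least such that all derivatives of order $j+1$ vanish. The derivatives of order $j$ are holomorphic, hence constant. If $j\ge1$ they are zero by \eqref{st}, against the choice of $j$. So the $t^a_{bc}$ are constant. Now \eqref{ode} says that $(X*Y)*Z$ is symmetric in $Y,Z$. It is skew in $X,Y$, so it vanishes, and \eqref{two} holds.

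\smallskip
We turn to $G$. Put $\theta^a=\overline{\alpha^a}$. We can choose the basis of $\ggo$ so that the products span $Y_{k+1},\dots,Y_n$. Then
$$
\partial\theta^p=0\quad(p\le k),\qquad
\partial\theta^j=\sum_{p<q\le k}c^j_{pq}\,\theta^p\wedge\theta^q\quad(j>k),
$$
where the $n-k$ constant arrays $c^j$ are linearly independent.

Let $\av$ be the map from $(r,0)$-forms to $\Lambda^r\ggo^*$ which averages the coefficients in the coframe $\vp^a$ with respect to $\mu$. It satisfies $\av\circ\,\partial=d\circ\av$. The matrix $(\theta^b(W_a))$ and its second exterior power are positive definite Hermitian, and so are their averages. Hence the forms $\av\theta^a$ are a basis of $\ggo^*$, and the forms $\av(\theta^a\wedge\theta^b)$, $a<b$, are a basis of $\Lambda^2\ggo^*$. It follows that $d:\ggo^*\to\Lambda^2\ggo^*$ has rank $n-k$. Thus $\dim[\ggo,\ggo]=n-k$, and the forms $a^p=\av\theta^p$, $p\le k$, are a basis of the annihilator of $[\ggo,\ggo]$.

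Write $\theta^p=a^p+\zeta^p$, so that $\partial\zeta^p=0$ and $\av\zeta^p=0$. Put $\tau^j=\sum c^j_{pq}\,a^p\wedge a^q$. Then
\begin{equation}\label{tau}
d\av\theta^j=\tau^j+\sum c^j_{pq}\av(\zeta^p\wedge\zeta^q).
\end{equation}
Let $\cg$ be a Cartan subalgebra of $\ggo$. It is nilpotent, and $\ggo$ is the sum of $\cg$ and of generalized root spaces $\ggo_\lambda\subset[\ggo,\ggo]$ with $\lambda\neq0$. Given $Y\in\ggo_\lambda$, choose $X\in\cg$ with $\operatorname{Re}\lambda(X)<0$. Then $\exp(rX)\exp(Y)\exp(-rX)\to1$ as $r\to+\infty$. By Mautner's argument, a function in $L^2(M)$ fixed by $\exp\cg$ is therefore fixed by $\exp Y$. So it is fixed by $G$, and is constant.

Hence Lemma \ref{coc} applies to $\zeta^p|_\cg$, with $\Hi$ the space of functions of mean zero. For $X,Y\in\cg$, integration by parts gives
$$
\av(\zeta^p\wedge\zeta^q)(X,Y)=-\lim_\nu\int_MF_\nu\,\zeta^q([X,Y])\,d\mu .
$$
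Thus $\av(\zeta^p\wedge\zeta^q)|_\cg$ is a limit of exact elements of the finite-dimensional space $\Lambda^2\cg^*$, and so it is exact. By \eqref{tau}, every $\tau^j|_\cg$ is exact.

Since $\cg+[\ggo,\ggo]=\ggo$, these $n-k$ restrictions are independent. So $\dim[\cg,\cg]\ge n-k$. This forces $[\cg,\cg]=[\ggo,\ggo]$, and then $\cg=\ggo$. Now the $\tau^j$ span the exact $2$-forms of $\ggo$. They vanish when one argument lies in $[\ggo,\ggo]$, so $[\ggo,\ggo]$ is central.
\end{proof}

\subsection{A vanishing theorem}
In the rest of this section $g$ satisfies $\Gt$. The next proof uses an integral formula of Bochner--Yano type which involves no derivative of $g$.

\begin{proposition}\label{van}
$H^0(M,\A)=\CC e$.
\end{proposition}

\begin{proof}
Let $D\db u=0$. Write $\db u=\sum X^a\alpha^a$, and put $X=\sum X^aW_a$ and $\delta=\sum W_aX^a$. Define $\Psi:T^{0,1}M\to T^{1,0}M$ by $\Psi(Y)=\sum Y(X^a)W_a$. The equation $D\db u=0$ reads
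$$
g(\Psi(Y),Z)=-\sum X^a s_{W_a}(Y,Z).
$$
So the matrix of $\Psi$ in a $g$-unitary frame is skew, and $\operatorname{tr}(\Psi\overline\Psi)=-|\Psi|^2$.

We integrate by parts twice and use $[W_a,\bW_b]=0$:
$$
\int_M|\delta|^2d\mu=\sum_{a,b}\int_M(\bW_bX^a)\,\overline{(\bW_aX^b)}\,d\mu=\int_M\operatorname{tr}(\Psi\overline\Psi)\,d\mu\le0 .
$$
Hence $\delta=0$, and
$$
\int_M g(X,\overline X)\,d\mu=\int_M\overline X(u)\,d\mu=-\int_M u\,\bar\delta\,d\mu=0 .
$$
Thus $u$ is holomorphic, and so constant.
\end{proof}

\subsection{Manifolds with only constant meromorphic functions}
The reduction of the structure group in the next proof follows an idea of Bogomolov \cite{Bg} and Dumitrescu \cite{Du}. We use two classical facts.
\begin{itemize}
\item If an algebraic group acts on an irreducible variety with only constant invariant rational functions, then it has a Zariski open orbit \cite{Ro}.
\item A compact connected complex manifold with only constant meromorphic functions contains finitely many irreducible hypersurfaces \cite{FF}.
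\end{itemize}

\begin{proposition}\label{azero}
If every meromorphic function on $M$ is constant, then all triple products for $*$ vanish.
\end{proposition}

\begin{proof}
The connected group $G$ permutes the finitely many irreducible hypersurfaces of $M$, so it preserves each of them. It acts transitively, so there are none.

Let $\mathcal P\to M$ be the bundle of frames of $\A$ with first vector $e$. Its structure group $P\subset{\rm GL}_{n+1}(\CC)$ is connected and algebraic. The sections $\beta_{W_1},\dots,\beta_{W_n}$ define an equivariant holomorphic map
$$
\Phi:\mathcal P\to(\Lambda^2\CC^{n+1})^n .
$$
The Zariski closure $\mathcal Y$ of its image is irreducible and $P$-invariant. An invariant rational function on $\mathcal Y$ induces a meromorphic function on $M$, so it is constant. Hence $\mathcal Y$ has an open orbit.

The points of $M$ whose fibre is not mapped to this orbit form a proper analytic subset $S$, necessarily of codimension at least two. Fix $x\in M\setminus S$ and put $U=\A_x^*$. Let $A\subset{\rm GL}(U)$ be the group preserving $e$ and all the $\beta_W$. Over $M\setminus S$, the preimage under $\Phi$ of a point of the open orbit is a holomorphic reduction of $\mathcal P$ to $A$. So an $A$-invariant element of $U^*=\A_x$ extends to a holomorphic section of $\A$ over $M\setminus S$, and then over $M$ by Hartogs' theorem. By Proposition \ref{van},
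\begin{equation}\label{fix}
(U^*)^A=\CC e .
\end{equation}

Let $\gamma\in A$ and $\sigma=\gamma+\gamma^{-1}$. For all $v\in U$ and $W\in\ggo$,
$$
\beta_W(v,\sigma v)=\beta_W(v,\gamma v)+\beta_W(\gamma v,v)=0 .
$$
By (B1), for $v$ near $\xi$ the forms $\beta_W(v,\cdot)$ span the annihilator of $v$. So $\sigma v\in\CC v$ for these $v$. Since $e(\sigma v)=2e(v)$, we get $\sigma=2\,{\rm Id}$, that is, $\gamma^{-1}-1=-(\gamma-1)$. Hence every $a$ in the linear span $\ag$ of $\{\gamma-1:\gamma\in A\}$ satisfies
\begin{equation}\label{skew}
\beta_W(av,v')=-\beta_W(v,av')\qquad\text{for all }W\in\ggo,\ v,v'\in U.
\end{equation}

The space $\ag$ is closed under composition, because
$$
(\gamma-1)(\gamma'-1)=(\gamma\gamma'-1)-(\gamma-1)-(\gamma'-1).
$$
Applying \eqref{skew} to $a$, $a'$ and $aa'$, and using (B2), we find $aa'=-a'a$. In an anticommutative associative algebra all triple products vanish, so $\ag^3=0$.

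By \eqref{fix}, $\ag U=\ker e$. Thus $U=\CC\xi+\ag U$, and
$$
T^{0,1}_xM=\ag U=\ag\xi+\ag^2\xi+\ag^3U=\ag\xi .
$$
Finally, for $a,a'\in\ag$,
$$
\alpha_W(a\xi*a'\xi)=\beta_W(a\xi,a'\xi)=-\beta_W(\xi,aa'\xi)=-\alpha_W(aa'\xi).
$$
So $a\xi*a'\xi=-aa'\xi$, and triple products vanish at $x$. By continuity they vanish on $M$.
\end{proof}

\subsection{Threefolds}

\begin{proposition}\label{three}
If $n\le3$, then all triple products for $*$ vanish.
\end{proposition}

\begin{proof}
After taking the product with a flat complex torus, we may assume $n=3$. Then $\A$ has rank $4$. By (L), each section $\beta_W\wedge\beta_W$ of $\det\A$ vanishes everywhere or nowhere.

\smallskip
Suppose first that some $\beta_{W_0}$ is nondegenerate. Then $\det\A$ is holomorphically trivial, and there is a nowhere zero $z\in H^0(M,\A^*)$ with $\beta_{W_0}(z,\cdot)=e$. We have $e(z)=0$, so $z$ is a $(0,1)$-vector field.

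By Proposition \ref{van}, $\beta_W(z,\cdot)=c(W)e$ for some nonzero $c\in\ggo^*$. Evaluating on $T^{0,1}M$ gives $z*\cdot=0$, and evaluating on $\xi$ gives $\alpha_W(z)=-c(W)$.

Let $W_1,W_2$ be a basis of $\ker c$, and let $\A'\subset\A$ be the annihilator of $z$. This bundle has rank $3$ and trivial determinant, so $\Lambda^2\A'\cong(\A')^*$. The sections $\beta_{W_1},\beta_{W_2}$ of $\Lambda^2\A'$ are pointwise independent. Their cross product is a nowhere zero holomorphic section $u$ of $\A'$ with $u\wedge\beta_{W_1}=u\wedge\beta_{W_2}=0$. By Proposition \ref{van}, $u$ is a multiple of $e$, so $s_{W_1}=s_{W_2}=0$. Hence all products lie in $\ker\alpha_{W_1}\cap\ker\alpha_{W_2}=\CC z$, and triple products vanish.

\smallskip
Suppose now that every $\beta_W$ is decomposable everywhere. A $3$-dimensional space of decomposable bivectors in $\Lambda^2\A_x$ is either $\Lambda^2$ of a hyperplane, or $N_x\wedge\A_x$ for a unique line $N_x$. The first case is excluded by (B2). The lines $N_x$ form a holomorphic subbundle $N$. By (B1), $\xi$ does not vanish on $N_x$, so $N$ is smoothly trivial.

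Sending $u\in N_x$ to the unique $W\in\ggo$ with $\beta_W(x)=u\wedge e$ defines a holomorphic map $N\to\ggo\otimes\mathcal O$. If it is zero, then $N=\CC e$. If not, then $N$ is holomorphically trivial by (L), and again $N=\CC e$ by Proposition \ref{van}. Hence every $s_W$ vanishes, and the product is zero.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{th1}$]
If $g$ satisfies $\Gt$, it has nilpotent torsion by Proposition \ref{azero} or Proposition \ref{three}. Theorem \ref{th2} then gives \eqref{two} and the implication $1\Rightarrow3$. The implication $3\Rightarrow2$ is part of \cite[Theorem 1.1]{DLV}, and $2\Rightarrow1$ is clear. Finally, \eqref{two} implies $\Gt$ by Proposition \ref{gray}.
\end{proof}

\section{Non-invariant metrics on the Iwasawa manifold}\label{iwa}

In this section $G$ is the complex Heisenberg group, with
$$
[W_1,W_2]=W_3,\qquad d\vp^1=d\vp^2=0,\qquad d\vp^3=-\vp^1\wedge\vp^2 .
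$$
The indices $p,q$ take the values $1,2$. Inner products are those of $L^2(M,\mu)$, so $W_a^*=-\bW_a$.

We shall reduce $\Gt$, within a suitable class of metrics, to one real equation of order four. Its linearization has an infinite-dimensional kernel.

\subsection{The equation}
For a real function $\psi$, consider the closed real form
$$
\kappa={\rm i}\,(\vp^1\wedge\bar\vp^1+\vp^2\wedge\bar\vp^2)+{\rm i}\,\partial\db\psi={\rm i}\sum_{a,b} k_{a\bar b}\,\vp^a\wedge\bar\vp^b,
$$
and put
$$
f=k_{1\bar1}k_{2\bar2}-k_{1\bar2}k_{2\bar1},\qquad \omega_\psi=\kappa+{\rm i}\,f\,\vp^3\wedge\bar\vp^3 .
$$
If $\psi$ is small in $C^2$, then $\omega_\psi$ is the fundamental form of a Hermitian metric $g$. The forms $\theta^a=\overline{\alpha^a}=g(\cdot,\bW_a)$ are
$$
\theta^p=\vp^p+\partial(\bW_p\psi),\qquad \theta^3=f\vp^3+\partial(\bW_3\psi).
$$
Thus $\partial\theta^1=\partial\theta^2=0$. By the choice of $f$, the form $\epsilon=\partial\theta^3+\theta^1\wedge\theta^2$ has no $\vp^1\wedge\vp^2$ component:
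\begin{equation}\label{E}
\epsilon=(E_1\vp^1+E_2\vp^2)\wedge\vp^3,\qquad E_p=W_pf+k_{p\bar1}k_{3\bar2}-k_{3\bar1}k_{p\bar2}.
\end{equation}
If $E_1=E_2=0$, then the $t^a_{bc}$ in \eqref{str} are constant and triple products vanish. In that case $g$ satisfies $\Gt$, by Proposition \ref{gray}.

The form $\theta^1\wedge\theta^2$ is $\partial$-exact, since $\vp^1\wedge\vp^2$ is. So $\epsilon$ is $\partial$-exact. From $\partial\epsilon=0$ and $\int_M\epsilon\wedge\vp^p\wedge\overline\Omega=0$ we obtain, for every $\psi$,
\begin{equation}\label{curl}
W_1E_2=W_2E_1,\qquad \int_ME_p\,d\mu=0 .
\end{equation}

Define
\begin{equation}\label{S}
S(\psi)=\bW_1(E_1k_{2\bar2}-E_2k_{1\bar2})-\bW_2(E_1k_{2\bar1}-E_2k_{1\bar1}).
\end{equation}

\begin{lemma}\label{real}
The function $S(\psi)$ is real. Its linearization at $\psi=0$ is
$$
L=B^2+W_3\bW_3,\qquad\text{where}\quad B=-W_1\bW_1-W_2\bW_2 .
$$
\end{lemma}

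\begin{proof}
We have $\kappa\wedge\bar\vp^3={\rm i}(\theta^1\wedge\bar\vp^1+\theta^2\wedge\bar\vp^2)\wedge\bar\vp^3$, so $\theta^1\wedge\theta^2\wedge\bar\vp^3\wedge\kappa=0$. Therefore
$$
\partial(f\vp^3\wedge\bar\vp^3\wedge\kappa)=\epsilon\wedge\bar\vp^3\wedge\kappa=-{\rm i}\,\Omega\wedge\sum_q(E_1k_{2\bar q}-E_2k_{1\bar q})\,\bar\vp^q\wedge\bar\vp^3 .
$$
Applying $\db$ gives
$$
{\rm i}\,\partial\db\big({\rm i}f\vp^3\wedge\bar\vp^3\wedge\kappa\big)=S(\psi)\;{\rm i}\,\Omega\wedge\overline\Omega .
$$
The left side and ${\rm i}\,\Omega\wedge\overline\Omega$ are real, so $S(\psi)$ is real.

To first order in $\psi$,
$$
E_1=-W_1B\psi+W_3\bW_2\psi,\qquad E_2=-W_2B\psi-W_3\bW_1\psi,
$$
and $S=\bW_1E_1+\bW_2E_2$. This gives $L$.
\end{proof}

\subsection{The linearized operator}
The centre of $G$ acts on $M$ through a compact torus. So $L^2(M)=\bigoplus_w\Hi_w$, where $w$ runs over a lattice in $\CC$, each $\Hi_w$ is nonzero, and $W_3=w$, $\bW_3=-\bar w$ on $\Hi_w$. The operator $B$ preserves $\Hi_w$. It has discrete spectrum and smooth eigenfunctions there, since $B-W_3\bW_3$ is elliptic. On $\Hi_0$ it is a Laplacian of the base torus.

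For $w\ne0$ we use the familiar oscillator description of a sub-Laplacian. Put $\lambda=\bar w/|w|$ and
$$
A_1=\lambda W_1-\bW_2,\qquad A_2=\lambda W_2+\bW_1 .
$$
On $\Hi_w$ the bracket relations give
$$
[A_1,A_2]=0,\qquad[A_p,A_q^*]=2|w|\,\delta_{pq},\qquad B=|w|+\tfrac12(A_1^*A_1+A_2^*A_2).
$$
Each $A_p$ lowers the eigenvalues of $B$ by $|w|$. Hence the spectrum of $B$ on $\Hi_w$ is $\{|w|,2|w|,\dots\}$, and the lowest eigenspace is
$$
\Theta_w=\ker A_1\cap\ker A_2\neq0 .
$$
Since $L=B^2-|w|^2$ on $\Hi_w$, we conclude that:
\begin{itemize}
\item $\ker L$ is the Hilbert sum of the constants and of the spaces $\Theta_w$, $w\neq 0$;
\item $L\ge\frac34B^2$ on $(\ker L)^\perp$;
\item $B\ge c>0$ on functions of mean zero.
\end{itemize}
Let $\Pi$ be the orthogonal projection onto $\ker L$. Both $L$ and $\Pi$ commute with complex conjugation.

The cokernel of $L$ is also infinite-dimensional. The next lemma shows that it causes no obstruction.

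\begin{lemma}\label{key}
If $\psi\in C^5$ is real and small enough in $C^3$, and $(1-\Pi)S(\psi)=0$, then $E_1=E_2=0$.
\end{lemma}

\begin{proof}
Put $\dv E=\bW_1E_1+\bW_2E_2$. It has mean zero. If $v\in\Theta_w$, then $W_1v=\bar\lambda\bW_2v$ and $W_2v=-\bar\lambda\bW_1v$. By \eqref{curl},
$$
\langle\dv E,v\rangle=-\langle E_1,W_1v\rangle-\langle E_2,W_2v\rangle=\lambda\langle W_2E_1-W_1E_2,v\rangle=0 .
$$
So $\Pi\dv E=0$, and the hypothesis gives $\dv E=(1-\Pi)(\dv E-S(\psi))$.

Let $\|E\|_1^2=\sum_p\|E_p\|^2+\sum_{p,q}\|W_qE_p\|^2$, and note that $\|\bW_qE_p\|=\|W_qE_p\|$. From \eqref{S} we get
$$
\|\dv E\|\le\|\dv E-S(\psi)\|\le C\|\psi\|_{C^3}\|E\|_1 .
$$
On the other hand, $\langle\bW_1E_1,\bW_2E_2\rangle=\langle W_2E_1,W_1E_2\rangle$. Therefore
$$
\|\dv E\|^2+\|W_1E_2-W_2E_1\|^2=\sum_{p,q}\|W_qE_p\|^2=\sum_p\langle BE_p,E_p\rangle .
$$
By \eqref{curl} and the spectral gap of $B$, this gives $\|\dv E\|\ge c'\|E\|_1$ with $c'>0$. The two estimates force $E=0$ when $\|\psi\|_{C^3}$ is small.
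\end{proof}

\subsection{Proof of Theorem \ref{th3}}
We work with norms of Folland--Stein type \cite{FS}. Let $\|v\|_m$ be the sum of the norms $\|W_Iv\|_{L^2}$ over all words $W_I$ of length at most $m$ in $W_1,W_2,\bW_1,\bW_2$.

For even $m$, this norm is equivalent to $\|(1+B)^{m/2}v\|_{L^2}$. On $\Hi_0$ this follows from Fourier series. On $\Hi_w$, $w\neq0$, the four fields are combinations of the $A_p,A_p^*$ with bounded coefficients, so the equivalence holds uniformly in $w$.

Since $W_3=[W_1,W_2]$, the norm $\|v\|_{2s}$ controls the Sobolev norm $\|v\|_{H^s}$. In particular $\|v\|_8$ controls $\|v\|_{C^0}$, and the Leibniz rule gives $\|vv'\|_{20}\le C\|v\|_{20}\|v'\|_{20}$.

Let $\X_m$ be the Banach space of functions $v=\sum v_w$, $v_w\in\Hi_w$, with finite norm $\sum_we^{|w|}\|v_w\|_m$. Multiplication is continuous on $\X_{20}$. If $v\in\X_{24}$, then $v$ and all its central derivatives $W_3^r\bW_3^sv$ lie in $H^{12}\subset C^8$. By the spectral properties of $L$, the operator $L^{-1}(1-\Pi):\X_{20}\to\X_{24}$ is bounded.

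\begin{proof}[Proof of Theorem $\ref{th3}$]
\emph{Existence.} Write $S(\psi)=L\psi+Q(\psi)$. Then $Q(\psi)$ is a polynomial in the $W_I\psi$, $|I|\le4$, with no constant or linear term. So $Q:\X_{24}\to\X_{20}$ is smooth, with zero value and zero derivative at the origin. By Lemma \ref{real}, it maps real functions to real functions.

Choose an $N$-dimensional real vector space $\Theta$ of real functions in the algebraic sum of the $\Theta_w$, $w\ne0$. This is possible since $\overline{\Theta_w}=\Theta_{-w}\neq0$ for infinitely many $w$. By the implicit function theorem, for small $u\in\Theta$ the equation
$$
\psi=u-L^{-1}(1-\Pi)Q(\psi)
$$
has a unique small real solution $\psi_u\in\X_{24}$. It depends continuously on $u$, and $\psi_0=0$. We have $\Pi\psi_u=u$ and $(1-\Pi)S(\psi_u)=0$. By Lemma \ref{key}, $E_1=E_2=0$. So the metric $g_u$ with fundamental form $\omega_{\psi_u}$ satisfies $\Gt$, and $g_0$ is left-invariant.

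The metric $g_u$ determines $B\psi_u=2-k_{1\bar1}-k_{2\bar2}$. Since $\psi_u$ has mean zero, it determines $\psi_u$, and hence $u$. Thus the $g_u$ are pairwise distinct.

\smallskip
\emph{Smoothness.} Let $\mathcal C^j$ be the space of functions which lie in $C^{j,1/2}$ together with all their central derivatives. We know that $\psi=\psi_u\in\mathcal C^4$. Assume that $\psi\in\mathcal C^j$ with $j\geq4$.

All the $k_{a\bar b}$, and hence $f$, lie in $\mathcal C^{j-2}$. By \eqref{E} and $E_p=0$, so does $W_pf$. Since $f$ is real, the same holds for $\bW_pf$, and it holds for the central derivatives of $f$ by definition. Hence $f\in\mathcal C^{j-1}$, and $\psi$ solves the elliptic equation
$$
\det(\delta_{pq}+W_p\bW_q\psi)+W_3\bW_3\psi=F,\qquad F:=f+W_3\bW_3\psi\in\mathcal C^{j-1}.
$$
Schauder theory gives $\psi\in C^{j+1,1/2}$.

Now differentiate this equation $r\geq1$ times in real central directions. We obtain a linear elliptic equation for the corresponding derivative of $\psi$, with coefficients in $C^{j-1,1/2}$. Its right side involves only a central derivative of $F$, and second derivatives of central derivatives of $\psi$ of order less than $r$. By induction on $r$, all central derivatives of $\psi$ lie in $C^{j+1,1/2}$. So $\psi\in\mathcal C^{j+1}$, and therefore $\psi$ is smooth.

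\smallskip
\emph{The metrics with $u\ne0$.} We claim that the functions $\theta^p(W_3)=\bW_pW_3\psi$ do not both vanish identically. Otherwise $\bW_3W_3\psi=0$, so $W_3\psi=0$. Then $W_3u=\Pi W_3\psi=0$, and so $u=0$.

These two functions have mean zero, so they are not both constant, and $g_u$ is not left-invariant. If its Chern curvature were zero, then $g_u(W,\overline W)$ would be plurisubharmonic, hence constant, for every $W\in\ggo$. This is a contradiction.

Finally, let $H=\ker\theta^3\subset T^{1,0}M$ be the orthogonal complement of $W_3$. The $(1,0)$-bundle of $J^-$ is $\CC W_3\oplus\overline H$. If $(g_u,J^-)$ were quasi-K\"ahler, then $D_{\bW_3}W_3$ would lie in this isotropic bundle. For every $X\in H$ we would get
$$
0=g_u(D_{\bW_3}W_3,\overline X)=s_{W_3}(\bW_3,\overline X)=\tfrac12\,\overline{\partial\theta^3(W_3,X)} .
$$
So the contraction of $\partial\theta^3=-\theta^1\wedge\theta^2$ with $W_3$ would vanish. This means $\theta^1(W_3)=\theta^2(W_3)=0$, against the claim.
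\end{proof}

\begin{remark}
Theorems \ref{th1}--\ref{th3} cover every complex parallelisable threefold. On a torus, $\Gt$ is equivalent to the K\"ahler condition. On a Heisenberg quotient, its solutions include families of arbitrarily large dimension. On the other two types in Nakamura's list \cite{Na}, namely the non-nilpotent solvmanifolds and the quotients of ${\rm SL}_2(\CC)$, there is no solution.
\end{remark}

\end{document}
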